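\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Covering numbers and character degrees]{Covering numbers and character degrees of symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
If $n$ is large, $\kappa\geq1$, and $\chi\in\Irr(S_n)$ has degree at least
$(n-1)^\kappa$, then $\chi^t$ contains every irreducible character of $S_n$ for
all $t\geq 2(n-1)/(\kappa+1)$. We also find the best exponent asymptotically,
both for fixed $\kappa$ and for $\kappa\to\infty$ with $\kappa=o(n)$.
\end{abstract}
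\maketitle
\thispagestyle{empty}

\section{Introduction}
Let $n>4$, let $\chi\in\Irr(S_n)$ be nonlinear, and write $c(\theta)$ for the set
of irreducible constituents of a character $\theta$. Following Miller \cite{M},
let $e(\chi)$ and $d(\chi)$ be the least positive integers with
\[
 c(\chi^{e(\chi)})=\Irr(S_n),\qquad
 c(\chi)\cup c(\chi^2)\cup\ldots\cup c(\chi^{d(\chi)})=\Irr(S_n).
\]

Miller proved that both numbers have maximum $n-1$, which is attained in degree
$n-1$. Kundu and Velmurugan \cite{KV} found the next largest value of $e(\chi)$,
namely $\lceil2(n-1)/3\rceil$, and computed $e(\chi)$ for certain hooks and two-row
shapes. At the other extreme, the staircase characters have $e(\chi)\leq3$ by
Harman and Ryba \cite{HR}, and Saxl's conjecture that they have $e(\chi)=2$ is
proved in the recent preprint \cite{O}; see also \cite{Sl}. The best general bound
we know of is due to Sellke \cite{S}, who settled the $S_n$ version of a conjecture
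of Liebeck, Shalev, and Tiep \cite{LST} by showing that
\begin{equation}\label{sellke}
 e(\chi)\leq C\,\frac{n\log n}{\log\chi(1)}
\end{equation}
for an unspecified absolute constant $C$.

Our first result contains, for large $n$, both Miller's bound (the case
$\kappa=1$) and \eqref{sellke}.

\begin{theorem}\label{main}
There is an $n_0$ with the following property. Let $n\geq n_0$, let $\kappa\geq1$
be real, and let $\chi\in\Irr(S_n)$ satisfy $\chi(1)\geq(n-1)^\kappa$. Then
\[
 c(\chi^t)=\Irr(S_n)\quad\text{for all integers}\quad t\geq\frac{2(n-1)}{\kappa+1}.
\]
\end{theorem}

Let $e_\kappa(S_n)$ and $d_\kappa(S_n)$ be the maxima of $e(\chi)$ and $d(\chi)$
over all $\chi\in\Irr(S_n)$ with $\chi(1)\geq(n-1)^\kappa$. Miller's theorem says
that $e_1(S_n)=d_1(S_n)=n-1$. Our second result determines these covering numbers
asymptotically for larger $\kappa$.

\begin{theorem}\label{asymptotic}
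Let $n\to\infty$.
\begin{enumerate}[\rm (i)]
\item If $\kappa>1$ is fixed, then
$e_\kappa(S_n)\sim d_\kappa(S_n)\sim 2n/(\lfloor\kappa\rfloor+2)$.
\item If $\kappa\to\infty$ and $\kappa/n\to0$, then
\[
 e_\kappa(S_n)\sim d_\kappa(S_n)\sim
 \max\Big\{2-\frac{\log\kappa}{\log n},\ \frac32\Big\}\,\frac n\kappa.
\]
\end{enumerate}
\end{theorem}

In particular, for large $n$ the bound \eqref{sellke} holds with $C=2$ once its
right side is rounded up, and $2$ cannot be replaced by a smaller constant. We have
not computed $n_0$, and we do not know whether Theorem~\ref{main} holds for all
$n>4$. When $\kappa$ is of order $n$, the covering numbers are bounded, and we
obtain only upper bounds.

The proof passes down a chain of Young subgroups. Its main step,
Lemma~\ref{cube}, shows that rectangular characters can take turns refining a set
partition, with almost no loss of degree. We borrow several ideas. Restriction
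along a chain of disconnected skew diagrams was used by Harman and Ryba \cite{HR}.
Cutting diagrams up by the semigroup property is the method of \cite{IP,LS,M,S},
and we use two positivity results of Ikenmeyer and Panova \cite{IP}. The counting in
Lemmas~\ref{small} and \ref{lower} is familiar from the study of base sizes
\cite{Ha}. Saxl's conjecture is not used.

\section{Notation and basic lemmas}
Logarithms are to base $2$, and $L=\log n$. The character of a partition or skew
diagram $D$ is $\chi_D$. If $X$ is a set with $|X|\leq|D|$, we regard $\chi_D$ as a
character of the symmetric group $S_X$ by restriction. Since conjugating $\lambda$
multiplies $\chi_\lambda$ by the sign character, it changes neither
$e(\chi_\lambda)$ nor $\chi_\lambda(1)$.

A character \emph{covers} a group if its restriction contains every irreducible
character of that group. A product with one covering factor covers
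\cite[Lemma~2.1]{M}, and covering passes to subgroups. For a set partition $\cP$,
let $S_\cP$ be the product of the symmetric groups on its blocks. A character
$\theta$ of $S_\cP$ \emph{splits to} a refinement $\cQ$ of $\cP$ if
$c(\psi^{S_\cP})\subseteq c(\theta)$ for some nonzero character $\psi$ of $S_\cQ$.
It then splits to all $S_\cP$-conjugates of $\cQ$ and to all partitions between
$\cQ$ and $\cP$. Covering is the same as splitting to singletons.

\begin{lemma}\label{split}
Let $\theta,\varphi$ be characters of $S_\cP$, and suppose $\theta$ splits to $\cQ$.
\begin{enumerate}[\rm (i)]
\item $\theta\varphi$ splits to $\cQ$. If $\varphi$ covers $S_\cQ$, then
$\theta\varphi$ covers $S_\cP$.
\item If $\varphi$ splits to $\cQ'$, or its restriction to $S_\cQ$ splits to
$\cQ\wedge\cQ'$, then $\theta\varphi$ splits to the common refinement $\cQ\wedge\cQ'$.
\end{enumerate}
\end{lemma}

\begin{proof}
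For subgroups $H,K$ of $G$ and a character $\psi$ of $H$, we have
\begin{equation}\label{mackey}
 \psi^G\varphi=(\psi\varphi_H)^G,\qquad
 (\psi^G)_K\ \text{ contains }\ (\psi_{H\cap K})^K.
\end{equation}
Both parts follow from this and transitivity of induction.
\end{proof}

A \emph{chain} in $\lambda$ is a nested sequence of partitions contained in
$\lambda$, and its \emph{steps} are the skew diagrams between consecutive terms.
We use two standard facts. If $D_1,D_2,\ldots$ are distinct steps of a chain in
$\lambda$ and $X_1,X_2,\ldots$ are disjoint sets with $|X_j|\leq|D_j|$, then
$\chi_\lambda$ contains $\chi_{D_1}\times\chi_{D_2}\times\cdots$ on
$S_{X_1}\times S_{X_2}\times\cdots$. If $D$ is a union of diagrams, no two of
which share a row or column, then $\chi_D$ is induced from the outer product of
their characters. For example, let $\lambda=(n-k,\mu)$ with $2k\leq n$. The step
$\lambda/(k)$ and \eqref{mackey} show that, for $Y\subseteq X$ with $|X|=n-2k$ and
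$|Y|\leq k$,
\begin{equation}\label{first row}
 (\chi_\lambda)_{S_X}\ \text{ contains }\
 \big((\chi_\mu)_{S_Y}\times1_{S_{X\smallsetminus Y}}\big)^{S_X}.
\end{equation}

\begin{lemma}\label{stagger}
Let $\alpha$ and $\gamma$ be partitions with $q_1$ and $q_2$ parts, let
$q=q_1+q_2$, and let $r,K\geq1$. Suppose that
\[
 \lambda_{ri}\geq rq_2+(K+q)\alpha_i\quad(i\leq q_1),\qquad
 \lambda'_{ri}\geq rq_1+(K+q)\gamma_i\quad(i\leq q_2).
\]
Then $\lambda$ has a chain $\rho^0\subseteq\ldots\subseteq\rho^K$ in which every
step consists of $q$ rectangles, of shapes $r\times\alpha_i$ and $\gamma_i\times r$,
no two sharing a row or column. Moreover
$|\rho^0|\leq r^2q_1q_2+qr(|\alpha|+|\gamma|)$.
\end{lemma}

\begin{proof}
Take $\rho^j$ to be the union of two diagrams. In the first, the $i$th group of
$r$ rows has length $rq_2+(j+q_1-i)\alpha_i$. In the second, the $i$th group of $r$
columns has length $rq_1+(j+q_2-i)\gamma_i$.
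\end{proof}

Say that $\lambda$ \emph{admits} a partition $\rho$ if
$\nu=(|\lambda|-|\rho|,\rho_1,\rho_2,\ldots)$ is a partition and
$\chi_\nu\in c(\chi_\lambda^2)$. Every $\lambda$ admits the empty partition. Say that
$\lambda$ is \emph{assembled} from some partitions if it is obtained from them by
the operations $\alpha+\gamma$ and $(\alpha'+\gamma')'$.

\begin{lemma}\label{admit}
\begin{enumerate}[\rm (i)]
\item If $\lambda$ is assembled from $\alpha^1,\alpha^2,\ldots$ and $\alpha^j$ admits
$\rho^j$, then $\lambda$ admits $\rho^1+\rho^2+\cdots$.
\item If $x\geq7$, the square of side $\lceil\sqrt x\rceil+7$ admits the column $(1^x)$.
\item If $|\rho|\geq7$, the square of side $4|\rho|^4$ admits $\rho$.
\item If squares of side at most $\sigma\leq\min(a,b)$ have total area at most
$(a-\sigma)(b-\sigma)$, then the $b\times a$ rectangle is assembled from them and
other partitions.
\end{enumerate}
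\end{lemma}

\begin{proof}
(i) is the semigroup property \cite{CHM}, in the form \cite[Lemma~3.1]{M}.

(ii) By \cite[Corollary~4.5]{IP}, a square of side $h\geq7$ admits $(1^x)$ for all
$0\leq x<h^2$ outside $\{1,2,4,6,h^2-7,h^2-5,h^2-3,h^2-2\}$.

(iii) By \cite[Theorem~1.10(b)]{IP}, the $b\times a$ rectangle admits $\rho$ if, for
some $m\geq3$, we have $\ell(\rho)<m^2$, $|\rho|\leq ma$, $a>3m^3$, and $b>3m^4$,
unless $\rho$ is one of six partitions of size at most $6$. Take $m=|\rho|$.

(iv) This is shelf packing \cite{MM}. Place the squares in decreasing order on
shelves of width $a$. A full shelf is filled to width more than $a-\sigma$ by
squares at least as tall as the next shelf. So if the shelves had total height more
than $b$, the area would exceed $(a-\sigma)(b-\sigma)$.
\end{proof}

\begin{lemma}\label{crude}
Let $\lambda$ be a partition of $n>6$ with $\lambda_1\geq\lambda_1'$ and
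$k=n-\lambda_1\geq1$. If a partition $\cP$ of $n$ points has $K$ blocks, all but one
lying in a set of $g$ points, then $\chi_\lambda^t$ splits to $\cP$ for all
$t\geq14\lceil4g/k\rceil\lceil\log K\rceil$.
\end{lemma}

\begin{proof}
Let $\chi=\chi_\lambda$, and let $N$ count the boxes of $\lambda$ with both
coordinates even. Then $\lambda_2\leq2N+1$ and $k\leq\lambda_1'+4N$. Also $\lambda$
is assembled from $N$ copies of $(2,2)$ and other partitions, and $(2,2)$ admits
$(2)$. So $\lambda$ admits $(2j)$ for $j\leq N$. By
\cite[Lemmas~3.3 and 3.4]{M}, $\chi^4$ contains $\chi_{(n)}$ and $\chi_{(n-1,1)}$.
Hence $\chi^6$ contains $\chi_{(n-j,j)}$, and splits to blocks of sizes $n-j$ and
$j$, for all $j\leq\min(2N+1,n/2)$.

We claim that $\chi^7$ splits to blocks of sizes $n-u$ and $u$ for some
$k/4\leq u\leq n/2$. This is clear if $2N+1\geq k/4$. Otherwise $\lambda_2<k/4$ and
$\lambda_1\geq\lambda_1'>k/2$. The step $\lambda/(\lambda_2)$ then shows that $\chi^7$
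splits to blocks of sizes $\lambda_2$, $\lambda_1-\lambda_2$, $k$, and we take
$u=\min(\lambda_1-\lambda_2,k)$.

Any set of at most $u$ points is an intersection of two $u$-sets, so $\chi^{14}$
splits it from its complement. Any set of at most $g$ points is a union of
$\lceil4g/k\rceil$ such sets. Finally, $\cP$ is cut out by $\lceil\log K\rceil$ sets
of at most $g$ points, as one sees by numbering its blocks in binary.
\end{proof}

We also need a way to share numbers out evenly. Let $z_1,\ldots,z_J\in[0,\frac12]$
have mean $H$. A \emph{single deal} hands these numbers to $J$ \emph{units}, one to
each. A \emph{double deal} does the same with the numbers $2z_j$. A deal is
\emph{greedy} if larger numbers go to units with smaller current totals.

\begin{lemma}\label{deal}
\begin{enumerate}[\rm (i)]
\item After $t$ greedy single deals, every unit has at least $tH-\frac12$.
\item For $0<\delta\leq0.01$ there is a $t_0$ with the following property. Suppose
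that $t\geq t_0$ and $tH\geq\frac32+\delta$, or that $t\geq5$ and $tH\geq1.999$. Then
for some $p\leq t/2$ with $2p\max_jz_j\geq1$, there are $p$ double deals and $t-2p$
single deals in which every unit receives a positive amount from some double deal,
and at least $1+\delta/4$ in all.
\end{enumerate}
\end{lemma}

\begin{proof}
A greedy deal has the following property, which gives (i).
\begin{itemize}
\item[$(*)$] The lead of a unit $v$ over a unit $u$ either does not increase, or
becomes at most the amount that $v$ has just received.
\end{itemize}
For (ii), let $f\geq2H$ be the proportion of the $z_j$ that are positive. If
$pf\geq1$, then $p$ greedy double deals give every unit a positive amount.

Suppose first that $t\geq t_0$ and $tH\geq\frac32+\delta$. If $\max z_j\leq\frac14$,
use $\lfloor t/2\rfloor$ greedy double deals. By $(*)$, every unit gets at least
$(t-1)H-\frac12$, which suffices. Otherwise let $p=\lfloor1/f\rfloor+2\leq t/3+2$.
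If $f\geq\delta/12$, then $p$ is bounded, and by (i) the single deals alone give
enough.

Now let $f<\delta/12$ and $T=1+\delta/4$. In the first $p-2$ double deals, give the
positive numbers to distinct units. Use the other two to reach the remaining units,
and do not count their amounts. Set aside $\lceil\delta t/8\rceil$ single deals. In
the others, give all positive numbers to units with total below $T$, for as long as
there are at least $fJ$ such units. All totals stay below $T+\frac12$ meanwhile.
Since $(t-5-\delta t/8)H>T+\frac12$, we must reach a point where fewer than $fJ$ units
are below $T$. In the deals set aside, give these units the largest numbers,
greedily. By (i), each gains at least $\delta tH/(8f)-\frac12>T$.

Suppose next that $t\geq5$ and $tH\geq1.999$. Let $p=\lceil2t/7\rceil$ and
$s=t-2p\geq1$. Make $p$ greedy double deals. The totals $y_v$ have mean
$\bar y=2pH>1.14$, so $pf>1$ and $2p\max z_j>1$. By $(*)$, they lie in $[y,y+1]$,
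where $y$ is their minimum.

If $\bar y-y\leq0.99$, make the single deals greedily. By $(*)$, the final lead of
$v$ over any unit is at most $\max(y_v-y,\frac12)\leq\frac12(1+y_v-y)$. Averaging over
$v$ shows that every unit has at least $1.999-0.995$.

If $\bar y-y>0.99$, then at least $0.9J$ units have $y_v\geq y+0.9>1.04$. By $(*)$,
each of them received at least $0.9$ in one deal, so at least $0.9J/p$ of the $z_j$
are at least $0.45$. For $t\geq6$ we have $\lfloor s/2\rfloor\geq p/4$. So each half of
the single deals can give such a number to each of the at most $0.1J$ other units,
which then have at least $\bar y-1+0.9>1.04$. For $t=5$ we have $\bar y>1.59$, and
the one single deal suffices.
\end{proof}

\section{Proof of Theorem 1.1}
We begin with characters having a very long first row. If $\lambda=(n-k,\mu)$, then
\begin{equation}\label{degree}
 \chi_\lambda(1)\leq\binom nk\chi_\mu(1)\leq\frac{n(n-1)^{k-1}}{\sqrt{k!}}.
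\end{equation}

\begin{lemma}\label{small}
If $\lambda_1=n-k$ and $2\leq k\leq\sqrt n$, then
$e(\chi_\lambda)\leq2n/(k+1)+O(L)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{crude}, $O(L)$ factors split off $2k$ singletons. Let $X$ be the
remaining block, and let $v$ be the least even integer with $v\geq2n/(k+1)$. Since
$v\geq k$, there is a $(k-1)$-regular simple graph on $v$ vertices. It has at least
$n$ vertices and edges together, so we may identify $X$ with some of them. Each
vertex and its edges form a set of size $k$, and these $v$ sets separate the points
of $X$. By \eqref{first row} and Lemma~\ref{split}, $\chi_\lambda^v$ covers $S_X$.
\end{proof}

For a rectangle $R$, let $\beta(R)$ be the logarithm of its shorter side. The next
lemma approximates any diagram by rectangles of nearly equal area, which we call
\emph{tiles}.

\begin{lemma}\label{tiles}
Let $0<\eps<0.1$, let $9\eps^{-2}\leq\eps^2N\leq2^m<2\eps^2N$, and let $|\mu|\leq N$.
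Then $\mu$ has a chain whose steps include rectangles $R_1,\ldots,R_J$ with
$(1+\eps)2^m\leq|R_j|\leq(1+2\eps)2^m$, such that $\mu$ is assembled from the $R_j$ and
other partitions, and
\begin{align*}
 J2^m&=|\mu|-O(\eps N\log N),\\
 \log\chi_\mu(1)&\leq2^m\sum_j\beta(R_j)+O\big(|\mu|\log\eps^{-1}+\eps N\log^2N\big).
\end{align*}
\end{lemma}

\begin{proof}
Let $A=\lceil(1+\eps)2^m\rceil$. For each $s$, consider the rows with length in
$[2^s,2^{s+1})$, and let $x$ be the point of $[1,A]$ nearest to $\eps2^s$. If
$x\leq\sqrt A$, put $a=\lfloor x\rfloor$ and $b=\lceil A/a\rceil$. Otherwise put
$b=\lfloor A/x\rfloor$ and $a=\lceil A/b\rceil$. Then $A\leq ab\leq A+\sqrt A$. Cut
these rows into bands of $b$ rows, and fill each band from the left with $b\times a$
tiles. Reading the bands from top to bottom gives the chain and the assembly.

An incomplete band and unequal row lengths within bands lose boxes only if $b>1$.
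In that case $x\geq\eps2^s$, and the loss is $O(b2^s)=O(\eps N)$. Rounding the width
loses boxes only if $a>1$. In that case $x\leq\eps2^s$, and each row loses a
proportion $O(\eps)$. So $O(\eps N\log N)$ boxes lie outside the tiles.

A standard tableau is determined by the entries of these boxes, the assignment of
the other entries to the $J\leq\eps^{-2}$ tiles, and a standard tableau of each tile.
A rectangle $R$ has at most $2^{\beta(R)|R|}$ standard tableaux.
\end{proof}

From now on $E$ denotes a large integer, to be specified, and
\[
 \eps=2^{-E/2},\qquad\beta^*(R)=\max\{\beta(R)-2E^2,0\}.
\]
For $I\subseteq[M]=\{1,\ldots,M\}$, let $\cP(I)$ be the partition of the cube
$\{0,1\}^M$ according to the coordinates in $I$.

\begin{lemma}\label{cube}
Fix $\delta>0$, let $M$ be large, and let $3\log M\leq E\leq M^{1/3}$. Let
$I_1,\ldots,I_w$ be disjoint, possibly empty, subsets of $I\subseteq[M]$. Let $R_i$ be a
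rectangle with
\[
 (1+\eps)2^{M-|I_i|}\leq|R_i|\leq2^{M-|I_i|+1},
\]
and let $\theta_i$ be the outer product of copies of $\chi_{R_i}$ over the blocks of
$\cP(I_i)$. If $|I\smallsetminus I_i|\geq2E^2$ for all $i$, and
\[
 |I|+\sum_i\beta^*(R_i)\geq(1+\delta)M,
\]
then $\theta_1\cdots\theta_w$ covers $S_{\cP(I)}$.
\end{lemma}

\begin{proof}
Let $s=E^2$, $\beta_i=\beta(R_i)$, and
$N_i=\max\{\lfloor(\beta_i-E)/(s+E+1)\rfloor,0\}$. Then
$sN_i\geq(1-2/E)\beta^*(R_i)$, so
\begin{equation}\label{budget}
 T:=|I|+s\sum_iN_i\geq(1+\delta/2)M.
\end{equation}
Since $|R_i|\geq2^{2\beta_i}$, we also have
\begin{equation}\label{half}
 |I_i|+(2s+E)N_i\leq|I_i|+2\beta_i\leq M+1.
\end{equation}

We maintain a set $F\supseteq I$, subsets $F_i\subseteq F$, and rectangles $R_i'$ with
$|R_i'|\geq2^{M-|F_i|}$. Let $\theta_i'$ be the outer product of copies of
$\chi_{R_i'}$ over the blocks of $\cP(F_i)$. We require that, on $S_{\cP(I)}$,
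\begin{equation}\label{invariant}
 \theta_1\cdots\theta_w\ \text{ contains }\
 \big((\theta_1'\cdots\theta_w')_{S_{\cP(F)}}\big)^{S_{\cP(I)}}.
\end{equation}
Initially $F=I$, $F_i=I_i$, and $R_i'=R_i$. If we reach $F=[M]$, the lemma follows.

Index $i$ may \emph{move} if it has moved fewer than $N_i$ times and
$|F\smallsetminus F_i|\geq s+E$. To make the move, choose
$C\subseteq F\smallsetminus F_i$ of size $s+E$, and $D\subseteq[M]\smallsetminus F$ of
size $\min(s,M-|F|)$. Put $K=2^{|C|}$ and $q=2^{|D|}$. If $R_i'$ has shape $b\times a$,
Lemma~\ref{stagger} gives a chain in it with $K$ steps, each consisting of $q$
disconnected copies of
\[
 R_i''=\lfloor b/q\rfloor\times\lfloor a/(K+q)\rfloor.
\]
Within each block of $\cP(F_i)$, match the steps with the values of the coordinates
in $C$, and match the rectangles of a step with the values of the coordinates in $D$.
Then $\theta_i'$ contains, on $S_{\cP(F_i\cup C)}$, the character induced from the
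outer product of copies of $\chi_{R_i''}$ over the blocks of $\cP(F_i\cup C\cup D)$.
By \eqref{mackey}, condition \eqref{invariant} persists when we replace $F$, $F_i$,
$R_i'$ by $F\cup D$, $F_i\cup C\cup D$, $R_i''$.

We must check that $R_i''$ is large enough. By the choice of $N_i$, both sides of the
rectangle remain at least $2^E$. So a move multiplies $|R_i'|/2^{M-|F_i|}$ by at
least $(1-2^{-E})^3$. There are at most $M$ moves, and $(1+\eps)(1-3M2^{-E})\geq1$.

Suppose that no move is possible and $F\neq[M]$. If index $i$ has moved $n_i$ times,
then
\[
 |F|=|I|+s\sum_jn_j,\qquad|F_i|=|I_i|+(2s+E)n_i.
\]
Call $i$ \emph{active} if $n_i<N_i$. By \eqref{budget}, some index is active. Every
active $i$ satisfies
\begin{equation}\label{stuck}
 |F\smallsetminus F_i|<s+E\leq|I\smallsetminus I_i|,
\end{equation}
which gives $s\sum_jn_j<(2s+E)n_i$, and hence $n_i>\frac13\sum_jn_j$. So at most two
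indices are active. If only $i$ is active, then by \eqref{budget} and \eqref{half},
\[
 |F\smallsetminus F_i|\geq T-|I_i|-(2s+E)N_i\geq\delta M/2-1.
\]
If $i$ and $j$ are active, then likewise
\[
 |F\smallsetminus F_i|+|F\smallsetminus F_j|
 \geq2T-|I_i|-|I_j|-(2s+E)(N_i+N_j)\geq\delta M-2.
\]
Both contradict \eqref{stuck}, because $s+E=o(M)$.
\end{proof}

Lemma~\ref{cube} needs a set partition to start from. When there are few factors,
the next lemma supplies one without wasting them.

\begin{lemma}\label{pair}
Let $n$ be large, $E=\lceil L^{0.06}\rceil$, and $\eps^2n\leq2^M<2\eps^2n$. Let
$\lambda$ be a partition of $n$ assembled from rectangles $R_0,\ldots,R_J$ and other
partitions, where $(1+\eps)2^M\leq|R_j|\leq2^{M+1}$ and $\beta(R_j)\geq2E^2$. Put
$\gamma_j=\lfloor2\beta(R_j)\rfloor-E^2$. Then $\chi_\lambda^2$ splits to a partition
having $2^{\gamma_j}$ blocks of size $2^{M-\gamma_j}$ for each $j=1,\ldots,J$, and one
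further block.
\end{lemma}

\begin{proof}
Let $r=2^{4E}$, $u=\lceil n/r\rceil$, and $B=n-J2^M$. Then $B\geq2^M\geq2u$, and $r$
divides $2^{M-\gamma_j}$. Attach the shape $(B-u,u)$ to the further block, and a
rectangle with $r$ rows to every other block. Let $\chi_\nu$ be a constituent of the
character induced from these shapes. We must show that $\lambda$ admits
$\rho=(\nu_2,\nu_3,\ldots)$.

By the Littlewood--Richardson rule, $\nu$ contains each shape, is dominated by their
sum, and dominates the partition formed by all their rows. Thus $\nu_1\geq B-u$,
$\nu_2\geq u$, and $\nu_1+\nu_2\leq B+2n/r$. So $\rho$ has between $u$ and $3u$ columns,
and $|\rho|\leq J2^M+u$.

Set aside the seven shortest columns of $\rho$, which have length at most $2r$.
Collect the remaining columns of length at most $6$ into groups of total size
between $7$ and $12$, and put any that are left over with the seven. By
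Lemma~\ref{admit}(iii), these groups are admitted by $O(u)$ squares of bounded side
and one square of side $2^{O(E)}$. By Lemma~\ref{admit}(i) and (iv), $R_0$ admits
their sum.

Number the other rectangles so that $\gamma_1\geq\ldots\geq\gamma_J$, and put
$h_j=(J+2)r2^{\gamma_j}$. The shapes belonging to the indices $j,\ldots,J$ and to the
further block have at most $h_j$ rows together. By dominance, $\rho$ has at most
$(j-1)2^M$ boxes below row $h_j$. So no column is longer than $h_1$, and the columns
longer than $rh_j$ have total length at most $(j-1)2^M+u$.

Hand out the remaining columns in decreasing order: first to $R_1$ until their total
length reaches $2^M+u$, then to $R_2$ in the same way, and so on. All are handed out,
and those given to $R_j$ have length at most
\[
 rh_j\leq2^{10E+\gamma_j}\leq2^{2\beta(R_j)-E^2/2}.
\]
Replace a column of length $x$ by the square in Lemma~\ref{admit}(ii), which has area
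$x+O(\sqrt x)$. The squares for $R_j$ have side at most $\eps^22^{\beta(R_j)}$, and by
Cauchy--Schwarz their total area is at most
\[
 2^M+u+rh_j+O(\sqrt{un})=(1+O(\eps^2))2^M.
\]
By Lemma~\ref{admit}(i) and (iv), $R_j$ admits the sum of its columns. Hence $\lambda$
admits $\rho$.
\end{proof}

\begin{proposition}\label{large}
For $0<\delta\leq0.01$ there is a $t_0$ such that the following holds for all large
$n$. Let $\lambda$ be a partition of $n$ with $\lambda_1\geq\lambda_1'$ and
$k=n-\lambda_1>\sqrt n$, and let $\chi=\chi_\lambda$. Then $\chi^t$ covers $S_n$ if
either
\begin{enumerate}[\rm (a)]
\item $t\geq t_0$ and $t\log\chi(1)\geq(\frac32+\delta)nL$, or
\item $t\geq5$ and $t\log\chi(1)\geq1.9995\,nL$.
\end{enumerate}
\end{proposition}

\begin{proof}
In both cases $t\log\chi(1)\geq(\frac32+\delta)nL$, so $t\geq n/k$ by \eqref{degree}.
By Lemma~\ref{crude}, we may assume that $t=O(nL/k)$. Write $\lambda=(n-k,\mu)$.

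\medskip\noindent
{\bf Case 1: $k\leq n2^{-L^{0.05}}$.}
Let $E=\lceil L^{0.01}\rceil$. Use $O(L)=o(t)$ factors to split off $2k$ singletons,
and let $X$ be the remaining block. Arrange $(1-o(1))t$ of the other factors in $G$
groups of size $2^p$, where $p$ is chosen so that $\eps^{-3}\leq G\leq3\eps^{-3}$. Then
$p=\log(n/k)+O(E)$, so $E^2=o(p)$.

Apply Lemma~\ref{tiles} to $\mu$ with $N=k$, and put $M=m+p=L+O(E)$ and
$\eta_j=p+\beta(R_j)$. By \eqref{degree},
\begin{equation}\label{eta}
 \log\chi(1)\leq(1+o(1))2^m\sum_j\eta_j.
\end{equation}
Since $k>\sqrt n$, we have $\eta_j\leq(\frac34+o(1))L$. So
$w_j=\lceil(1+\delta/4)M/\eta_j\rceil$ is at least $2$. Considering $w_j=2$ and
$w_j\geq3$ separately gives
\begin{equation}\label{rounding}
 w_j\eta_j\leq\tfrac32(1+\delta/4+o(1))L.
\end{equation}

For each value $w$ of the $w_j$, label $w\lfloor G/w\rfloor$ of the groups by pairs
$(i,y)$, with $1\leq i\leq w$ and $y$ a residue modulo $\lfloor G/w\rfloor$. This
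modulus exceeds $J$. For each tile $R_j$ and each residue $y$ for $w=w_j$, form a
copy of $\{0,1\}^M$, called a unit, which uses the groups
\[
 (1,y),\ (2,y+j),\ (3,y),\ \ldots,\ (w_j,y).
\]
Different units use different sets of groups, and each group is used at most once for
each $j$. By \eqref{eta} and \eqref{rounding}, the units contain
\[
 \sum_j\lfloor G/w_j\rfloor2^M=(1-o(1))\,t\,2^m\sum_j\frac1{w_j}>n
\]
points. So we may identify $X$ with a subset of their disjoint union.

In a unit belonging to $R_j$, choose sets $I_1,\ldots,I_{w_j}$ of $p$ coordinates. Take
them disjoint if $w_jp<M$, and with union $[M]$ otherwise. Let $I$ be their union.
Match the $2^p$ factors in the $i$th group of the unit with the blocks of $\cP(I_i)$.
For a factor $f$, let $Y_f$ be the set of points of $X$ in the blocks matched with $f$.
There is at most one such block for each tile, and it has size $2^m$. So
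$|Y_f|\leq k$, and $\chi_\mu$ on $Y_f$ contains the outer product of the corresponding
$\chi_{R_j}$.

The sets $Y_f$ cut out a partition $\cP$ of $X$ that separates the units and agrees
with $\cP(I)$ on each. By \eqref{first row} and \eqref{mackey}, the product of our
factors contains a character induced from $S_\cP$, given on each unit by the
restriction of the product $\theta_1\cdots\theta_{w_j}$ of Lemma~\ref{cube}. Either
$I=[M]$, or that lemma applies, because $|I\smallsetminus I_i|\geq p$ and
$w_j(\eta_j-2E^2)\geq(1+\delta/5)M$. So the product covers $S_X$, and $\chi^t$ covers
$S_n$.

\medskip
In the remaining cases $k>n2^{-L^{0.05}}$. Let $E=\lceil L^{0.06}\rceil$, and choose $M$
with $\eps^2n\leq2^M<2\eps^2n$. We have
\begin{equation}\label{negligible}
 t\sqrt\eps\,L^2=o(1).
\end{equation}

\medskip\noindent
{\bf Case 2: $k>n2^{-L^{0.05}}$ and $tk/n\leq L^{0.8}$.}
Tile $\mu$ by Lemma~\ref{tiles} with $N=n$, and tile the first row of $\lambda$ by rows of
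length $\lceil(1+\eps)2^M\rceil$. Call all these tiles $R_1,\ldots,R_J$. Then
$J2^M=n-O(\eps nL)$, and by \eqref{degree},
\[
 \log\chi(1)\leq2^M\sum_j\beta^*(R_j)+O(kE^2+\eps nL^2).
\]
The error term is $o(nL/t)$.

Divide the $n$ points into $J$ units, each a copy of $\{0,1\}^M$, and a remainder $Z$.
Place $Z$ in $g=O(\eps LJ)$ further cubes, all but the last of them full. Reserve the
$g+1$ tiles with the largest $\beta$. Put $z_j=0$ for these, and
$z_j=\beta^*(R_j)/M\leq\frac12$ for the others. By \eqref{negligible}, the mean $H$ of the
$z_j$ satisfies
\[
 tH\geq\frac{t\log\chi(1)}{nL}-o(1).
\]
So Lemma~\ref{deal}(ii) applies, with $\delta/2$ in place of $\delta$. We spend two
factors on each double deal and one on each single deal.

For a double deal, apply Lemma~\ref{pair} to the reserved tiles and the tiles with
$z_j>0$. One reserved tile plays the role of $R_0$. Match the other reserved tiles with
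the cubes of $Z$, and match the tiles with $z_j>0$ with units according to the deal. On
the cube matched with $R_j$, take the blocks to be those of $\cP(I')$, where $I'$ is a set
of $\gamma_j$ coordinates of our choice. Fill any vacant places in the last cube of $Z$
with points of a unit that receives $0$ in this deal. Note that
$\gamma_j\geq\max\{2\beta^*(R_j),2E^2\}$.

On each cube, choose the sets $I'$ from the $p$ double deals so that their union $I$ is
as large as possible. On the cubes of $Z$ we get $I=[M]$, since $2p\max z_j\geq1$. Every
unit receives a positive amount in some double deal, which separates it from all other
points and gives $|I|\geq2E^2$. So $\chi^{2p}$ splits to the partition $\cP$ that consists
of singletons on $Z$ and is $\cP(I)$ on each unit.

For a single deal, the restriction of $\chi$ to $S_\cP$ contains the outer product, over
the units, of the characters of the tiles dealt to them. On each unit, either $I=[M]$, or
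$|I|$ plus the sum of $\beta^*$ over these tiles is at least $(1+\delta/8)M$. By
Lemma~\ref{cube}, with all $I_i$ empty, $\chi^{t-2p}$ covers $S_\cP$. Hence $\chi^t$ covers
$S_n$.

\medskip\noindent
{\bf Case 3: $k>n2^{-L^{0.05}}$ and $tk/n>L^{0.8}$.}
By Lemma~\ref{crude}, $o(t)$ factors split to any partition with at most $2^{L^{0.7}}$
blocks. So there is a multiple $t'=(1-o(1))t$ of $3$ such that it suffices to find one such
partition $\cP$ for which $\chi^{t'}$ covers $S_\cP$. We construct $\cP$ on a small set $Z$,
then on its complement $X$, and then combine the two.

\smallskip\noindent
\emph{The set $Z$.}
Let $g=\sqrt\eps\,n$. Every box of $\lambda$ lies in one of the first $\lfloor\sqrt n\rfloor$
rows or columns. Let $\ell_1\geq\ell_2\geq\ldots$ be the lengths of these lines, and let $q$
be the largest index with $\ell_q\geq g/q$. Such an index exists, since otherwise
$n=O(gL)$. Only $O(gL)$ boxes lie outside the $q$ longest lines, so
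$\chi(1)\leq q^nn^{O(gL)}$. By \eqref{negligible},
$t\log q\geq(\frac32+\delta-o(1))L$.

If $q\leq2^{L^{0.3}}$, put $Q=q$ and $r=1$. Otherwise put $Q=\lfloor2^{L^{0.3}-1}\rfloor$ and
$r=\lfloor q/2Q\rfloor$, and use $Qr$ parallel lines among the $q$. In both cases
\begin{equation}\label{Q}
 Q^{2t'/3}\geq n.
\end{equation}
Apply Lemma~\ref{stagger} with $K=8Q$ and with $Q$ parts in all, each equal to
$a=\lfloor g/(10qQ)\rfloor$. The steps have size $m_0=Qra$, where $Qm_0$ is of order $g$, and
$|\rho^0|\leq2Qm_0$. Put $\rho=\rho^K$.

Let $Z=Z_1\cup Z_2\cup Z_3$, where each $Z_i$ consists of $4Q$ blocks of size $m_0$. Choose
$Y_i\subseteq Z_i$ of size $|\rho^0|$, and let $\cP_Z$ be the partition into these blocks,
refined by the sets $Y_i$. Choose $\tau\subseteq\lambda$ such that $\chi$ contains
$\chi_\rho\times\chi_\tau$. Then $|\tau|\geq|X|+2Qm_0$ and $\chi(1)\leq n^{|\rho|}\chi_\tau(1)$,
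so
\begin{equation}\label{tau}
 t'\log\chi_\tau(1)\geq(\tfrac32+\delta-o(1))nL.
\end{equation}

\smallskip\noindent
\emph{The set $X$.}
We show that $\chi_\tau^{t'}$ covers $S_{\cP_X}$ for a partition $\cP_X$ of $X$ with
$2^{O(L^{0.6})}$ blocks. Call a row or column of $\tau$ \emph{long} if its length is at least
$n2^{-L^{0.2}}$. There are at most $2^{L^{0.2}+1}$ long lines. Write their lengths as
$\pi_in'$, where $\sum\pi_i=1$, and put $h=\sum\pi_i\log(1/\pi_i)$. Note that
$\log(1/\pi_i)\leq L^{0.2}+1$. If there are no long lines, put $n'=h=0$.

Let $\sigma=\lceil L^{0.6}\rceil$, $m_1=2^{M-\sigma}$, and
$J_0=\lfloor n'/((1+2\eps)2^M)\rfloor$. By Lemma~\ref{stagger} with $r=1$, the long lines
contain a chain with $J_02^\sigma$ steps, each a disconnected union of strips of lengths
$\lceil(1+\eps)\pi_im_1\rceil$. Group these steps into $J_0$ \emph{thin tiles} of $2^\sigma$
steps each. Deleting the long lines leaves a partition $\omega$. Tile it by
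Lemma~\ref{tiles} with $N=n$. These tiles $R_j$ have $\beta(R_j)\geq L^{0.2}-O(E)$, so
$E^2=o(\beta(R_j))$. All the steps and tiles belong to one chain in $\tau$, and the total
number $J$ of tiles of both kinds satisfies $J2^M=|\tau|-O(\eps nL)$.

Counting standard tableaux gives
$\chi_\tau(1)\leq2^{n'h}\binom n{|\omega|}\chi_\omega(1)$, and
$\log\binom n{|\omega|}=O(|\omega|E+\eps nL)$. Therefore
\[
 \log\chi_\tau(1)\leq(1+o(1))2^M\Big(J_0h+\sum_j\beta^*(R_j)\Big)+O(\eps nL^2).
\]
Give each thin tile the weight $h/M$, and give $R_j$ the weight $\beta^*(R_j)/M$. Take $J$
units, each consisting of $2^\sigma$ \emph{cells} of $m_1$ points. By \eqref{negligible},
\eqref{tau}, and Lemma~\ref{deal}(i), the $t'$ factors can deal their tiles so that every
unit gets weight at least $1+\delta-o(1)$.

Consider a unit that gets $u$ thin tiles. Each provides one step for each cell. Put
$\xi=uhL^{-0.1}$, and let $x=uh-2\xi$ if $uh>L^{0.9}$ and $x=0$ otherwise. We claim that,
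after discarding $\lceil\eps m_1\rceil$ points of a cell, the product of these $u$ characters
splits the cell into parts of size less than $1+2^{-x}m_1$.

This is trivial if $x=0$. Otherwise give each point a random word of length $u$, with
independent letters distributed according to $(\pi_i)$. By the Chernoff bound, with
probability $1-o(1)$ no letter $i$ occurs more than $(1+\eps)\pi_im_1$ times in any one
position. In that event the product splits to the partition by words. The quantity
$-\log\Pr(\text{word})$ is a sum of $u$ independent variables in $[0,L^{0.2}+1]$, and it has
mean $uh$. By the Chernoff bound again, it is below $uh-\xi$ with probability at most
$\exp(-L^{0.5}/3)$. If it is not, Markov's inequality shows that the word is shared with at
least $2^{-x}m_1$ other points with probability at most $2^{-\xi}$. The expected proportion of
points failing in either way is $o(\eps)$, which proves the claim.

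If $x\geq M-\sigma$, the parts are singletons. Otherwise choose $I\subseteq[M]$ of size
$\lceil x\rceil+2E^2$. Each part is smaller than $\eps$ times a block of $\cP(I)$, and at most
$(1-\eps)2^M$ points of the unit remain. So we can embed these points greedily in $\{0,1\}^M$
with every part inside a block of $\cP(I)$. The rectangular tiles dealt to the unit satisfy
$|I|+\sum\beta^*(R_j)\geq(1+\delta/2)M$, so Lemma~\ref{cube} applies with all $I_i$ empty. In
both cases, the product of the characters of all tiles dealt to the unit covers the Young
subgroup of its cells, restricted to the remaining points.

Altogether $|\tau|-O(\eps nL)$ points remain, and this is at least $|X|$ because
$\eps nL=o(g)$. Identify $X$ with some of them, and let $\cP_X$ be the partition by cells.
Then $\chi_\tau^{t'}$ covers $S_{\cP_X}$.

\smallskip\noindent
\emph{Combining the two.}
Let $\cP=\cP_X\cup\cP_Z$ and $\varphi\in\Irr(S_{\cP_X})$. Choose constituents
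$\varphi_1,\ldots,\varphi_{t'}$ of $\chi_\tau$ on $S_{\cP_X}$ whose product contains $\varphi$.
Divide the $t'$ factors into three equal classes. For a factor $f$ in class $i$, put $\chi_\rho$
on $(Z\smallsetminus Z_i)\cup Y_i$ and $\chi_\tau$ on $X\cup(Z_i\smallsetminus Y_i)$. Match
$\rho^0$ with $Y_i$, and the $8Q$ steps of $\rho$ with the blocks of $Z\smallsetminus Z_i$. This
shows that $\chi$ contains $\varphi_f\times\zeta_f$ on $S_\cP$, where $\zeta_f$ is a character of
$S_{\cP_Z}$ that splits each block of size $m_0$ in $Z\smallsetminus Z_i$ along any prescribed
division into $Q$ equal parts.

Each of these blocks is served by $2t'/3$ factors. By \eqref{Q}, we can identify it with a union
of cosets of the diagonal in $(\mathbb Z/Q)^{2t'/3}$, so that the coordinates give divisions into
$Q$ equal parts that separate its points. Hence $\prod_f\zeta_f$ covers $S_{\cP_Z}$, and
$\chi^{t'}$ contains $\varphi\times\zeta$ for every $\zeta\in\Irr(S_{\cP_Z})$. As $\varphi$ was
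arbitrary, $\chi^{t'}$ covers $S_\cP$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem 1.1}]
Write $\chi=\chi_\lambda$ with $\lambda_1\geq\lambda_1'$, and let $k=n-\lambda_1$. If $k=1$, then
$\kappa=1$, and the statement is part of Miller's theorem \cite{M}.

Suppose $2\leq k\leq\sqrt n$. By \eqref{degree}, $\chi(1)\leq(n-1)^k2^{-k/5}$, so
$\kappa+1\leq(k+1)(1-\frac1{10L})$. Hence
\[
 t\geq\frac{2(n-1)}{\kappa+1}\geq\frac{2n}{k+1}-1+\frac{\sqrt n}{10L},
\]
and Lemma~\ref{small} applies.

Suppose $k>\sqrt n$. If $t>n^{2/3}$, Lemma~\ref{crude} applies. Otherwise
\[
 t\log\chi(1)\geq t\kappa\log(n-1)\geq(2n-2-t)\log(n-1)\geq1.9995\,nL.
\]
For large $n$, we have $(n-1)^{\kappa+1}\leq(n-1)\sqrt{n!}<(n-1)^{(n-1)/2}$, and so $t>4$.
Proposition~\ref{large}(b) finishes the proof.
\end{proof}

\section{Proof of Theorem 1.2}
The lower bounds come from the sign character. For two-row shapes, the first inequality below is
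due to Kundu and Velmurugan \cite{KV}.

\begin{lemma}\label{lower}
Let $\lambda=(n-k,\mu)$, where $\mu$ has $b$ parts. If $\chi_\lambda^t$ contains the sign character,
then
\[
 t(k+b)\geq2(n-1)\quad\text{and}\quad tk\geq3\big(n-(1+tb)^2\big).
\]
\end{lemma}

\begin{proof}
The character $\chi_\lambda$ lies in the permutation character on labellings of $n$ points by
$0,\ldots,b$ in which label $i$ is used $\lambda_{i+1}$ times. So some $t$-tuple of labellings has a
stabilizer containing no transposition. This gives $n$ distinct words of length $t$ with $tk$
nonzero letters in all. Only one word has no nonzero letter, only $tb$ have exactly one, and at most
$(1+tb)^2$ have at most two.
\end{proof}

\begin{proof}[{\bf Proof of Theorem 1.2}]
Since $d(\chi)\leq e(\chi)$, it is enough to bound $e_\kappa$ above and $d_\kappa$ below. Let
$\chi_\lambda(1)\geq(n-1)^\kappa$, where $\kappa>1$ and $\lambda_1=n-k\geq\lambda_1'$. Then $k>\kappa$ by
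\eqref{degree}.

(i) We have $k\geq\lfloor\kappa\rfloor+1$, so the upper bound follows from Lemma~\ref{small} if
$k\leq\sqrt n$, and from Lemma~\ref{crude} otherwise. For the lower bound, apply Lemma~\ref{lower} to
$(n-k,k)$ with $k=\lfloor\kappa\rfloor+1$, whose degree has order $n^k$.

(ii) Let $\alpha=\log\kappa/L$. If $k\leq\sqrt n$, then \eqref{degree} gives
\[
 \kappa\leq k\Big(1-\frac{\log k}{2L}+o(1)\Big)\leq k\Big(1-\frac\alpha2+o(1)\Big),
\]
and so $e(\chi_\lambda)\leq(2-\alpha+o(1))n/\kappa$ by Lemma~\ref{small}. If $k>\sqrt n$, then
$e(\chi_\lambda)\leq(\frac32+o(1))n/\kappa$ by Proposition~\ref{large}(a), because $n/\kappa\to\infty$. This
proves the upper bound.

For the lower bound, let $\mu$ be a $b\times a$ rectangle with $b\leq a$ and $k=ab=o(n)$, and let
$\lambda=(n-k,\mu)$. The step $\lambda/(k)$ and the hook length formula give
\begin{equation}\label{rectangle degree}
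 \chi_\lambda(1)\geq\binom{n-k}k\frac{k!}{(2a)^k}\geq\Big(\frac n{12a}\Big)^k.
\end{equation}
First take $a=b$. By \eqref{rectangle degree}, we can have $\chi_\lambda(1)\geq(n-1)^\kappa$ with
$k\sim\kappa/(1-\alpha/2)$. Since $b=o(k)$, the first inequality of Lemma~\ref{lower} gives
\[
 d_\kappa(S_n)\geq(2-\alpha-o(1))\frac n\kappa.
\]
Now fix $0<\delta<\frac14$. If $\alpha\leq\frac12+2\delta$, this bound is at least
$(\frac32-2\delta-o(1))n/\kappa$. If $\alpha>\frac12+2\delta$, take
$b=\lfloor\kappa n^{-1/2-\delta}\rfloor$ instead. By \eqref{rectangle degree}, we can have
$\chi_\lambda(1)\geq(n-1)^\kappa$ with $a$ of order $n^{1/2+\delta}$ and $k\sim\kappa/(\frac12-\delta)$. For
$t\leq3n/k$ we then have $(1+tb)^2=o(n)$, so the second inequality of Lemma~\ref{lower} gives
\[
 d_\kappa(S_n)\geq(3-o(1))\frac nk=\Big(\frac32-3\delta-o(1)\Big)\frac n\kappa.
\]
Letting $\delta\to0$ completes the proof.
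\end{proof}

\end{document}
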